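\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Recurrence of trivial geometric phases\\
far from level crossing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Deguchi and Fujikawa found that, for a fixed finite period $T$, the
geometric phase is trivial infinitesimally close to a level crossing.
We determine when this triviality returns at large distances. The
phase is defined by an exact diagonalization of the second quantized
effective Hamiltonian. For every smooth loop of $N$-level Hamiltonians
with a non-degenerate ground state we prove an alternative. Either the
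adiabatic series in $1/T$ converges, or the phase vanishes exactly at
arbitrarily large periods, for states arbitrarily close to the ground
state and for at least one sense of traversal. For a linear level
crossing, large period means large distance at fixed $T$. If the
Hamiltonian is analytic and its ground state is singular at some
complex time, trivial phases occur in every distant shell whose radii
have a fixed ratio. For two levels, the loops with a convergent series
are exactly the finite-gap loops. Among fields with finitely many
harmonics and a varying direction, the only such loop is the uniformly
rotating field. Thus, for any other harmonic motion around a conical
intersection, the Longuet-Higgins rule for the exact phase fails
arbitrarily far from the intersection.
\end{abstract}

\section{Introduction}

A level crossing acts on the adiabatic phase like a magnetic
monopole~\cite{berry}, and for a real Hamiltonian it produces the sign
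change of Longuet-Higgins~\cite{higgins,stone}. Both statements refer
to an infinitely slow motion. Deguchi and Fujikawa~\cite{df} examined
them at a finite period $T$ by diagonalizing a second quantized
effective Hamiltonian. They showed in a two-level model that the
geometric phase becomes trivial as the loop shrinks onto the crossing.

The passage from this region to the adiabatic one has since been
studied in the exactly solvable model of a uniformly rotating
field~\cite{df2,fu}; see also~\cite{mostafazadeh}. The exact
diagonalization gives the phase of Aharonov and
Anandan~\cite{aharonov}. In that model the topology changes once, at a
critical radius, and outside this radius the phase approaches Berry's
value smoothly. This suggests that the triviality is confined to a
bounded core around the crossing.

The purpose of this paper is to decide for which loops this picture is
correct. We show that it holds precisely when the adiabatic series
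converges. For every other loop the exact phase returns to zero, and
to any other prescribed value, at arbitrarily large distances. The
number of levels is arbitrary, and the excited levels may cross each
other. For analytic Hamiltonians we show that a single singularity of
the ground state at complex time forces these returns on every large
scale. We then classify the exceptional loops, and find that the
rotating field is the only non-trivial one among two-level loops with
finitely many harmonics.

The mechanism is the multiphoton resonance. It is known that such
resonances can obstruct the adiabatic limit of Floquet
states~\cite{hone,russomanno}, and that mean energies are exchanged at
an avoided crossing of quasi-energies~\cite{grifoni}. For two levels,
exponentially small couplings can be computed under conditions on the
Stokes lines~\cite{joye}, and the relation between finitely many open
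gaps and stationary soliton equations is
classical~\cite{dubrovin,gesztesy}. What we add is a necessary and
sufficient condition for a single level of a general system, a
recurrence theorem which needs no information on Stokes lines, and the
uniqueness of the rotating field.

\section{Effective Hamiltonian and exact geometric phases}

We consider a hermitian $N\times N$ matrix $H(s)$, $s=t/T$, which is
infinitely differentiable and has period $1$, and we set $z=T/\hbar$.
Near a linear level crossing the Hamiltonian is $rH(s)$ up to a multiple
of the unit matrix, where $r$ measures the size of the loop. In that
case we set $z=rT/\hbar$, so that statements about large $z$ describe
large distances at {\em fixed} $T$. A negative $z$ is equivalent to the
opposite sense of traversal. For real $H$, the two signs of $z$ are
related by complex conjugation.

If the field is expanded in a periodic orthonormal basis $\{w_n(s)\}$,
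the effective Hamiltonian of~\cite{df} is
\begin{equation}
\hat H_{eff}=\frac{\hbar}{T}\sum_{n,m}\hat b_n^\dagger\,
w_n^\dagger\,(zH-i\partial_s)\,w_m\,\hat b_m .
\label{heff}
\end{equation}
It is diagonal exactly when each $w_n$ is, up to a phase, a solution of
$i\partial_s\psi=zH\psi$. Such a solution is called cyclic. The
geometric term then gives the exact geometric phase
\begin{equation}
\beta_n=\int_0^1 w_n^\dagger\, i\partial_s w_n\,ds \pmod{2\pi},
\end{equation}
which is invariant under the hidden gauge symmetry
$w_n\to e^{i\alpha_n(s)}w_n$.

We assume that the lowest eigenvalue $E(s)$ is non-degenerate, and
denote its projector by $P(s)$. Replacing $H$ by $K=H-E$ changes no
geometric phase. There are constants $0<\Delta\le W$ with
\begin{equation}
\Delta(1-P)\le K\le W(1-P).
\end{equation}
A closed curve of states with phase $\beta\in[0,2\pi)$ has Fubini-Study
length at least $\sqrt{\beta(2\pi-\beta)}$~\cite{hornedal}. Hence
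$\beta_n(2\pi-\beta_n)\le (zW/2)^2$, which reproduces the triviality
of~\cite{df} for $z\to0$. From now on $|z|$ is large.

Let $U(s,s')$ be the propagator of $i\partial_s\psi=zK\psi$, and put
$U(s)=U(s,0)$ and $M(z)=U(1)$. These matrices are entire in $z$, and
$M(\bar z)^\dagger=M(z)^{-1}$; the same relation holds for $U$. For
$\im z\le0$ and $s\ge s'$ the propagator is a contraction. We choose a
normalized ground state with $v^\dagger v'=0$, so that
$v(1)=e^{i\gamma}v(0)$ defines Berry's phase $\gamma$. By $K^{-1}$ we
mean the inverse on the excited states, extended by zero.

The vector $v+(i/z)K^{-1}v'$ solves the Schr\"odinger equation up to
$O(1/z)$. Duhamel's formula gives the first of the relations
\begin{equation}
U(s,s')v(s')=v(s)+O(1/z),\qquad
v(s)^\dagger U(s,s')=v(s')^\dagger+O(1/z).
\label{adia}
\end{equation}
The second follows by differentiating the scalar product of a solution
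with the same vector taken at $\bar z$. Both are uniform for
$\im z\le2$ and $0\le s-s'\le1$. In the decomposition into $v(0)$ and
its orthogonal complement we thus have
\begin{equation}
e^{-i\gamma}M=\begin{pmatrix}a&b\\ c&D\end{pmatrix},\qquad
a-1,\ b,\ c=O(1/z).
\label{block}
\end{equation}
If $\im z\le0$ and $\psi(0)$ is a unit vector orthogonal to $v(0)$, then
(\ref{adia}) gives
$\partial_s\|\psi\|^2\le-2\Delta|\im z|\,(\|\psi\|^2-O(|z|^{-2}))$.
Therefore
\begin{equation}
\|D\|\le e^{-\Delta|\im z|}+O(1/z),\qquad \im z\le 0 .
\label{decay}
\end{equation}
The estimates (\ref{block}) and (\ref{decay}) hold equally for
$M_s=U(s+1,s)=U(s)MU(s)^{-1}$, with $v(s)$ in place of $v(0)$.

For real $z$ the matrix $M$ is unitary. By Rellich's
theorem~\cite{kato} it has orthonormal eigenvectors $u_n(z)$ and
eigenvalues $e^{i\theta_n(z)}$ which are analytic on the whole real
axis. We call these the branches. The basis
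$w_n=e^{-i\theta_ns}U(s)u_n$ diagonalizes (\ref{heff}), and one obtains
the familiar relations~\cite{grifoni}
\begin{equation}
\beta_n=\theta_n-z\theta_n',\qquad
\theta_n'=-u_n^\dagger Ju_n,\qquad
J=iM^{-1}\partial_zM=\int_0^1U^\dagger KU\,ds .
\label{hf}
\end{equation}
We have $0\le J\le W$, and (\ref{adia}) gives
\begin{equation}
\Delta(1-P(0))-O(1/z)\le J\le W(1-P(0))+O(1/z).
\label{J}
\end{equation}

We measure the distance of a branch from the ground state by
\begin{equation}
d_n(z)=1-|v(0)^\dagger u_n(z)|^2,\qquad d(z)=\min_n d_n(z).
\end{equation}
A cyclic state will be called an {\em $\epsilon$-ground state} if its
eigenvalue $e^{i\theta_n}$ is non-degenerate and $d_n\le\epsilon$. By
(\ref{adia}) its excitation probability stays below $\epsilon+O(1/z)$
during the whole cycle. Non-degeneracy is required so that the phase
cannot be changed by a choice of the diagonalizing basis.

Put $\epsilon_1=\Delta/4W$. Since $\sum_n(1-d_n)=1$, on an interval where
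$d\le\epsilon_1$ the minimum is attained by one fixed branch, which we
label $1$, and all others have $d_n\ge3/4$. On such an interval
(\ref{hf}) and (\ref{J}) give, for large $|z|$,
\begin{equation}
\Delta/4\le\theta_1'-\theta_n'\le W,\qquad n\ne1 .
\label{slope}
\end{equation}
In particular, branch $1$ is degenerate at only a bounded number of
points per unit length.

We shall often pass to the following limit. Let $z_j$ be real with
$|z_j|\to\infty$. By Montel's theorem there is a subsequence for which
\begin{equation}
e^{-i\gamma}M(z_j+\zeta)\longrightarrow
\begin{pmatrix}1&0\\0&D_\infty(\zeta)\end{pmatrix}
\label{limit}
\end{equation}
locally uniformly in $|\zeta|<2$, together with its derivatives. We
write $F=1-D_\infty$. By (\ref{decay}), $F$ is invertible for
$\im\zeta<0$, and so the zeros of $\det F$ are isolated. A real $\zeta$
with $\det F(\zeta)\neq0$ will be called non-resonant. At $z=z_j+\zeta$
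with such a $\zeta$, perturbation theory applied to (\ref{block}) gives a
simple eigenvalue $e^{i\gamma}+O(1/z)$ with eigenvector $v(0)+O(1/z)$.
Since $Kv=0$, equations (\ref{adia}) and (\ref{hf}) then give
\begin{equation}
d_1=O(z^{-2}),\qquad \theta_1'=O(z^{-2}),\qquad
\beta_1=\gamma+O(1/z).
\label{nonres}
\end{equation}

\section{Resonances and trivial phases}

The behavior at the resonances depends on whether $d(z)$ stays small.
We first suppose that it does not, and show the following.

\medskip\noindent
(I) {\em Let $0<\epsilon\le\epsilon_1$. If $|z_0|$ is large enough and
$d(z_0)\ge\epsilon$, then every angle is the geometric phase of an
$\epsilon$-ground state for at least $\epsilon\Delta|z_0|/7$ values of
$z$ in $[z_0,z_0+1]$.}
\medskip

Suppose that this fails along a sequence $z_j$. We pass to the limit
(\ref{limit}) and choose a non-resonant $\zeta\in(0,1)$. We follow the
branch (\ref{nonres}) from $z_j+\zeta$ toward $z_j$ until $d_1$ first
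reaches $\epsilon$. On this interval $\theta_1$ changes by at most $W$.
The quantity $|z\theta_1'|$ starts at $O(1/z)$, and by (\ref{J}) it ends
above $\epsilon\Delta|z_j|-O(1)$. The continuous function
$\theta_1-z\theta_1'$ therefore takes each value modulo $2\pi$ at least
$\epsilon\Delta|z_j|/2\pi-O(1)$ times. By (\ref{slope}) only $O(1)$ of
these points are degenerate. Since $2\pi<7$, this is a contradiction,
and (I) is proved.

We next show that a resonance at which $d$ stays small produces no
singularity at nearby complex $z$. This needs care, because several
excited states may be resonant at once and may mix strongly with each
other.

\medskip\noindent
(II) {\em There are $\epsilon_0\in(0,\epsilon_1]$ and $\delta_0\in(0,1)$
with the following property. If $z_0$ is real, $|z_0|$ is large enough
and $d\le\epsilon_0$ on $[z_0-1,z_0+1]$, then $u_1u_1^\dagger$ extends
holomorphically to $|z-z_0|<\delta_0$ and stays within $1/4$ of $P(0)$
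there.}
\medskip

Otherwise there is a sequence $|z_j|\to\infty$ with $d\le1/j$ on
$[z_j-1,z_j+1]$ and with no such extension to the disc of radius $1/j$.
We pass to the limit (\ref{limit}), and fix $\delta\in(0,1)$ such that
$\det F\ne0$ for $0<|\zeta|\le\delta$. Let $\cN$ be the kernel of
$F(0)$, let $m$ be its dimension, and let $\Pi$ be the orthogonal
projector on it. By (\ref{J}),
\begin{equation}
J_0=iD_\infty(0)^{-1}D_\infty'(0)\ge\Delta .
\end{equation}
Since $D_\infty(0)$ is unitary, $F(0)$ maps $\cN^\perp$ onto itself,
while $\Pi F'(0)\Pi=i\Pi J_0\Pi$ is invertible on $\cN$. Block inversion
shows that the singular part of $F^{-1}$ is
$(i\zeta\,\Pi J_0\Pi)^{-1}\Pi$. Hence
\begin{equation}
Gf=F^{-1}\big(f-\Pi f(0)\big)
\end{equation}
is a bounded operator on bounded holomorphic vector functions in
$|\zeta|<\delta$.

With $a,b,c,D$ evaluated at $z_j+\zeta$, we consider the equation
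\begin{equation}
\xi=Gf[\xi],\qquad f[\xi]=c+(D-D_\infty)\xi-(a-1+b\xi)\xi .
\end{equation}
All coefficients in $f$ tend to zero uniformly. For large $j$ the
right-hand side is a contraction of the unit ball, and its fixed point
satisfies $\xi\to0$. Setting $\chi=v(0)+\xi$ and $\mu=a+b\xi$, we find
\begin{equation}
(e^{-i\gamma}M-\mu)\chi=f[\xi]-F\xi=\eta,
\label{res}
\end{equation}
where $\eta=\Pi f[\xi](0)$ is a {\em constant} vector in $\cN$. We show
that $\eta=0$ for large $j$. We may assume $m\ge1$.

For real $\zeta$ let $\lambda=e^{i(\theta_1-\gamma)}$. Both $u_1$ and
$\chi$ approach the ray of $v(0)$. The scalar product of (\ref{res})
with $u_1$ thus gives $|\lambda-\mu|\le2\|\eta\|$. Suppose that at some
real $\zeta$ the eigenvalue $\lambda$ has a second unit eigenvector
$\ell$, orthogonal to $u_1$. Then $\ell^\dagger\chi=o(1)$, and
\begin{equation}
|\ell^\dagger\eta|=|\lambda-\mu|\,|\ell^\dagger\chi|=o(1)\,\|\eta\| .
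\label{orth}
\end{equation}

There are $m$ such vectors. Indeed, exactly $m+1$ eigenvalues of
$e^{-i\gamma}M(z_j)$ tend to $1$, and branch $1$ is among them. By
(\ref{slope}) each of the other $m$ branches meets branch $1$ at a real
point $\zeta_n=o(1)$. Let $\ell_n$ be its eigenvector there. If several
$\zeta_n$ coincide, we choose the corresponding orthonormal vectors so
that they diagonalize the form $J_0$, extended by zero on $v(0)$, on
their span. If $\zeta_n\ne\zeta_k$, the unitary matrix
$\tilde M=e^{-i\theta_1}M$ satisfies
\begin{equation}
\ell_n^\dagger\,
\frac{\tilde M(z_j+\zeta_n)-\tilde M(z_j+\zeta_k)}{\zeta_n-\zeta_k}\,
\ell_k=0,\qquad
\partial_z\tilde M=-i\tilde M\,(J+\theta_1').
\end{equation}
Here $\theta_1'\to0$ by (\ref{J}), because $d\to0$. All limit points of
the $\ell_n$ lie in $\cN$, and in both cases they obey
$\ell_n^\dagger J_0\ell_k=0$ for $n\ne k$. Since $J_0$ is positive
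definite, the $m$ limiting vectors form a basis of $\cN$. If $\eta\ne0$
for infinitely many $j$, then by (\ref{orth}) a limit point of
$\eta/\|\eta\|$ would be a unit vector in $\cN$ orthogonal to such a
basis. Hence $\eta=0$ for large $j$.

It follows that $\mu=\lambda$ for real $\zeta$. The vector $\chi$ is then
parallel to $u_1$ at the non-degenerate points, and by continuity at all
real points. The matrix
$\chi(\zeta)\chi(\bar\zeta)^\dagger/\chi(\bar\zeta)^\dagger\chi(\zeta)$
extends $u_1u_1^\dagger$ to $|\zeta|<\delta$ and tends uniformly to
$P(0)$. This contradiction proves (II).

We now join these local extensions. Let $R_1$ be large, let
$R_1<R_2\le\infty$, and suppose that
\begin{equation}
d(z)\le\epsilon_0\quad\mbox{for all real $z$ with }
R_1-2\le|z|\le R_2+1 .
\label{free}
\end{equation}
In the annulus $R_1\le|z|\le R_2$, statement (II) provides a holomorphic
projector $\cP(z)$ for $|\im z|<\delta_0$, which commutes with $M$. For
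$\im z\le-\delta_0/2$, equations (\ref{block}) and (\ref{decay}) show
that $M$ has an isolated simple eigenvalue near $e^{i\gamma}$, with
spectral projector $P(0)+O(1/z)$. The two projectors agree on the
overlap, because commuting projectors at a distance less than $1$ are
equal. In the upper half plane we set $\cP(z)=\cP(\bar z)^\dagger$. Thus
$\cP(z)$ is holomorphic and within $1/4$ of $P(0)$ on the whole annulus.
The projector $\cP(s,z)=U(s)\cP(z)U(s)^{-1}$ is periodic in $s$ and
solves
\begin{equation}
i\partial_s\cP=z[H,\cP].
\label{inv}
\end{equation}
It is uniformly bounded. For $|\im z|\le1$ this holds because
$U^{\pm1}$ are bounded. For $\im z\le-1$ it is the spectral projector
$P(s)+O(1/z)$ of $M_s$, and the case $\im z\ge1$ follows by reflection.

If $R_2=\infty$, the singularity at $z=\infty$ is therefore removable,
and we obtain a convergent expansion
\begin{equation}
\cP(s,z)=\sum_{k\ge0}P_k(s)z^{-k},\qquad P_0=P .
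\label{series}
\end{equation}
Equation (\ref{inv}) and $\cP^2=\cP$ give
\begin{equation}
iP_k'=[H,P_{k+1}],\qquad P_k=\sum_{l=0}^kP_lP_{k-l}.
\label{formal}
\end{equation}
With $S_k=\sum_{l=1}^kP_lP_{k+1-l}$, these relations imply
\begin{equation}
P_{k+1}=iK^{-1}P_k'P-iPP_k'K^{-1}+(1-P)S_k(1-P)-PS_kP .
\label{rec}
\end{equation}
For every smooth loop, the hermitian matrices defined by (\ref{rec})
satisfy (\ref{formal}); they form the usual adiabatic
series~\cite{garrido,nenciu}. We call the loop {\em regular} if this
series converges, that is, if $\sup_s\|P_k(s)\|$ grows at most
exponentially with $k$. We have just shown that a loop is regular if
$d\le\epsilon_0$ for all large $|z|$. For any other loop, (I) applies
along an unbounded sequence.

Conversely, for a regular loop the sum (\ref{series}) is a periodic
solution of (\ref{inv}), and so $\cP(0,z)$ commutes with $M$. A
non-degenerate eigenvector of $M$ lies in its range or in its kernel.
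For large $|z|$, an $\epsilon_0$-ground state must lie in the range. Its
phase can then be computed from the periodic vector
$e^{-i\gamma s}\cP(s,z)v(s)$, and is analytic in $1/z$. We have arrived
at our main result.

\begin{theorem}
For a smooth loop with a non-degenerate ground state, exactly one of the
following holds.

{\rm(A)} The loop is regular. For large $|z|$ the geometric phase of
every $\epsilon_0$-ground state is given by one convergent power series
in $1/z$, whose constant term is $\gamma$.

{\rm(B)} The loop is not regular. There is a real sequence
$|z_j|\to\infty$ such that, for each $\epsilon\in(0,\epsilon_0]$ and all
large $j$, the interval $[z_j,z_j+1]$ contains at least
$\epsilon\Delta|z_j|/7$ points at which an $\epsilon$-ground state has
geometric phase exactly $0$. The same holds for any other value of the
phase. If $H$ is real, the $z_j$ can be chosen positive.
\end{theorem}

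As a first example, suppose that all derivatives of $P$ vanish at $s=0$,
as for a motion started smoothly from rest. By (\ref{rec}), all $P_k$
with $k\ge1$ then vanish to infinite order there. If the loop were
regular, $\cP(s,z)=U(s)P(0)U(s)^{-1}$ would be entire and bounded in
$z$, hence equal to $P(s)$, and (\ref{inv}) would give $P'=0$. Every
such loop with a varying ground state therefore belongs to case (B).

\section{Singularities at complex time}

Theorem 1 does not say how sparse the sequence $z_j$ may be. We now
assume that $H(s)$ is holomorphic in a strip $|\im s|<h$, and that one of
the coefficients $P_k$ does not extend holomorphically to this strip. The
typical case is $k=0$, with a crossing of the ground level at complex
time. Our argument follows the pattern of Ostrowski's overconvergence
theorem.

Let $\Lambda>1$, and suppose that there is a sequence $R\to\infty$ with
$d\le\epsilon_0$ for $R\le|z|\le\Lambda R$. We shall derive an upper
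bound on $\Lambda$. By (\ref{free}), $\cP(z)$ exists for
$R+2\le|z|\le\Lambda R-1$. We define
\begin{equation}
Y_R(s)=\frac1{2\pi i}\oint z^{k-1}\,\cP(s,z)\,dz
\label{mean}
\end{equation}
along any circle centered at $0$ in this annulus. In $\cP(s,z)$ we may
use the propagator of $H$ in place of that of $K$. Hence $Y_R$ is
holomorphic in the {\em whole} strip. The inner circle gives
\begin{equation}
\|Y_R(s)\|=O(e^{c_1R})
\label{inner}
\end{equation}
on any compact part of the strip, where $c_1$ does not depend on
$\Lambda$.

For real $s$ we use an outer circle. Along a subsequence we can choose
its radius $R'\in(\Lambda R-2,\Lambda R-1)$ so that both $R'$ and $-R'$
correspond to non-resonant points of the limits (\ref{limit}). Then
$(1-D)^{-1}$ is uniformly bounded on the lower semicircle. This follows
from (\ref{decay}) for $\im z\le-1$, and from the invertibility of $F$
on the two remaining arcs. The resolvent of $M$ is thus bounded on a
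fixed small contour around $e^{i\gamma}$, and the enclosed spectral
projector is $P(0)+O(1/z)$. It equals $\cP(z)$, since the two projectors
commute and are close. The same holds for $M_s$, whose spectral projector
is $\cP(s,z)=P(s)+O(1/z)$. Here one uses conjugation with $U(s)$ and
(\ref{adia}) for $|\im z|\le1$, and (\ref{decay}) for $M_s$ elsewhere.

For a holomorphic $H$ there is a constant $c_0$ such that
$\|P_l(s)\|\le c_0^l\,l!$ for all $l$ and all real
$s$~\cite{nenciu}.\footnote{To check this, take a strip $|\im s|<h'$ on
which $P$ and $K^{-1}$ are bounded and holomorphic, and let $p_l$ be the
supremum of $(h'-|\im s|)^l\|P_l\|$ there. Cauchy's estimate and
(\ref{rec}) give
$p_{l+1}\le C[(l+1)p_l+\sum_{i=1}^lp_ip_{l+1-i}]$. Since
$\sum_{i=1}^li!\,(l+1-i)!\le(l+1)!$, induction gives
$p_l\le c^l\,l!/2C$ for $l\ge1$ if $c$ is large.}
We let $n$ be the integer part of $R'/(ec_0)$, and put
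$Q=\sum_{l\le n}P_lz^{-l}$. On the outer circle
$\|P_lz^{-l}\|\le(c_0l/R')^l\le e^{-l}$ for $1\le l\le n$. Together with
(\ref{formal}), this gives $Q=P+O(1/z)$ and
\begin{equation}
Q^2-Q=O(n^2e^{-n}),\qquad
Q'+iz[H,Q]=P_n'z^{-n}=O(ne^{-n}).
\end{equation}
On the lower semicircle the propagators are contractions. Integration of
the second relation over one period then gives
$[Q(s),M_s]=O(ne^{-n})$. The contour integral of the resolvent turns this
into $[Q,\cP]=O(ne^{-n})$. In the identity
\begin{equation}
(Q-\cP)(Q+\cP-1)=Q^2-Q+[Q,\cP],
\end{equation}
the second factor is $2P-1+O(1/z)$ and has a bounded inverse. Thus
$\cP-Q=O(n^2e^{-n})$, and by reflection this holds on the full circle.
Inserting it in (\ref{mean}), we obtain
\begin{equation}
\|Y_R(s)-P_k(s)\|=O(e^{-\Lambda R/3c_0}),\qquad s\mbox{ real}.
\label{outer}
\end{equation}

The points at which the number of distinct eigenvalues of $H(s)$ drops
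form a discrete set. The matrices $P$ and $K^{-1}$, and hence $P_k$, can
be continued along every path which avoids this set~\cite{kato}. Let
$s_*$ be a singular point of $P_k$ nearest to the real axis. We continue
$P_k$ along a path which runs from the real axis toward $s_*$ and then
once around a small circle centered at $s_*$. In a neighborhood of this
path, $Y_R-P_k$ obeys the bound (\ref{inner}).

We apply the two-constants theorem~\cite{ransford} in a half disc on the
real axis, and then the three-circles theorem along a finite chain of
discs covering the path. With (\ref{outer}) this gives
\begin{equation}
\|Y_R-P_k\|=O\big(e^{c_1R-\kappa\Lambda R/3c_0}\big)
\end{equation}
along the path, where $\kappa>0$ depends only on the chain. If
$\Lambda>3c_0c_1/\kappa$, the functions $Y_R$ converge uniformly on the
small circle. By the maximum principle they converge inside it, and the
limit continues $P_k$ holomorphically through $s_*$. This is a
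contradiction.

For such a $\Lambda$, every shell $R\le|z|\le\Lambda R$ with large $R$
therefore contains a point with $d>\epsilon_0$. We apply (I) there, and
enlarge $\Lambda$ to accommodate the unit interval.

\begin{theorem}
Let $H$ be holomorphic in a strip around the real axis to which some
$P_k$ does not extend holomorphically. Then there is $\Lambda>1$ with the
following property. For each $\epsilon\in(0,\epsilon_0]$ and all large
$R$, there are at least $\epsilon\Delta R/7$ real points in
$R\le|z|\le\Lambda R$ at which an $\epsilon$-ground state has geometric
phase exactly $0$.
\end{theorem}

The hypothesis is easy to test when $H$ has finitely many harmonics,
that is, when it is a trigonometric polynomial. If $P$ is entire, then so
is $E=\tr HP$. The bound $|E|\le\|H\|$ then makes $E$ a trigonometric
polynomial. Theorem 2 thus applies whenever the ground state energy has
infinitely many harmonics.

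\section{Level crossing and solvable loops}

It remains to identify the regular loops. We assume here that all $N$
levels $E_1<\dots<E_N$ are non-degenerate, with projectors $\Pi_n(s)$.
Second quantization with Fermi statistics makes the excited levels
accessible. The state with the lowest $k$ levels filled is the
non-degenerate ground state of the $k$-particle sector, so that Theorem 1
applies to it.

Suppose that the sectors $k=1,\dots,N-1$ are all regular. The
one-particle density matrices of their projectors (\ref{series}) are
periodic solutions of (\ref{inv}), holomorphic at $z=\infty$. Their sum
takes the value $\sum_n(N-n)\Pi_n(s)$ there. Its spectral projectors
$\cP_n(s,z)$ are therefore also periodic solutions, holomorphic at
infinity, with limits $\Pi_n(s)$. By (\ref{hf}) the corresponding slopes
$\theta_n'$ have the distinct limits $-\int_0^1(E_n-E_1)\,ds$. Hence
$M(z)$ has distinct eigenvalues except at isolated points.

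For large $|z|$ we consider
\begin{equation}
\Phi(z)=\sum_n\tr\big(H(0)\cP_n(0,z)\big)\,\cP_n(0,z)
=\sum_{k,l=0}^{N-1}M^k\,(\Gamma^{-1})_{kl}\,\tr\big(M^lH(0)\big),
\end{equation}
where $\Gamma_{kl}=\tr M^{k+l}$. Both expressions give the projection of
$H(0)$ on the polynomials in $M$ with respect to the trace form. The
first is holomorphic at infinity, and the second is meromorphic in the
whole plane. Thus $\Phi$ is rational.

We multiply $U(s)\Phi U(s)^{-1}$ by a real monic polynomial, of degree
$g$ say, which removes the poles of $\Phi$. The product is entire and
$O(z^g)$, and so it is a polynomial. We have found a periodic invariant
in the sense of Lewis and Riesenfeld~\cite{lewis},
\begin{equation}
I(s,z)=\sum_{k=0}^gI_k(s)z^{g-k},\qquad i\partial_sI=z[H,I],
\label{poly}
\end{equation}
with hermitian coefficients and with $I_0=\sum_nE_n(0)\Pi_n(s)$.

Conversely, let (\ref{poly}) hold with an $I_0$ whose eigenvalues are
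distinct. The spectral projectors of $z^{-g}I$ are periodic solutions of
(\ref{inv}), holomorphic at infinity. They reduce there to the $\Pi_n$,
because $[H,I_0]=0$. The corresponding Slater determinants give
convergent series (\ref{series}) in all sectors.

\begin{theorem}
Let all levels be non-degenerate. The loop is regular in all fermion
sectors if and only if it has a periodic invariant {\rm(\ref{poly})}
whose leading coefficient has distinct eigenvalues. For $N=2$ this is the
necessary and sufficient condition for case {\rm(A)}.
\end{theorem}

We now turn to the two-level model of~\cite{df}. Up to a multiple of the
unit matrix,
\begin{equation}
H=\tfrac12\,\vec y(s)\cdot\vec\sigma,\qquad
\vec y=\rho\,\vec n,\qquad |\vec n|=1,\qquad \rho>0 .
\end{equation}
After normalization, the traceless part of (\ref{poly}) becomes
\begin{equation}
\partial_s\vec I=z\,\vec y\times\vec I,\qquad \vec I_0=\vec n .
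\label{bloch}
\end{equation}
In the variable $x=\int\rho\,ds$ these are the stationary equations of
the Heisenberg ferromagnet hierarchy, which is gauge equivalent to the
nonlinear Schr\"odinger hierarchy~\cite{zakharov}. The regular loops are
thus the periodic finite-gap solutions. For $\rho=1$, the uniform
rotation $\vec n'=\vec\omega\times\vec n$ has
$\vec I=z\vec n-\vec\omega$. A second example is
$\vec n=(\cos\varphi,\sin\varphi,0)$, where $\varphi$ is a rotating
solution of the pendulum equation $\varphi''=-\nu\sin\varphi$. One checks
directly that $\vec I=z^2\vec n-z\varphi'\vec e_3-\nu\vec e_1$ solves
(\ref{bloch}).

We finally suppose that $\vec y$ is a trigonometric polynomial and that
$\vec n$ is not constant. Write the traceless part of $P_k$ as
$-\frac12\vec m_k\cdot\vec\sigma$, and put $\cD=\rho^{-1}\partial_s$. By
(\ref{formal}),
\begin{equation}
\vec m_0=\vec n,\qquad \cD\vec m_k=\vec n\times\vec m_{k+1}.
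\end{equation}
Assume that all $P_k$ are entire. Then $\rho$ is a trigonometric
polynomial, as shown at the end of Section 4. Each $\cD^l\vec n$ is a
polynomial in the $\vec m_k$, and so it is entire. It is also rational in
$q=e^{2\pi is}$, and therefore it is a real trigonometric polynomial.

If $\rho$ were not constant, each application of $\cD$ would lower the
degree, so that $\cD^l\vec n=0$ for some $l$. Then $\vec n$ would be a
bounded polynomial in $x$, and hence constant. We conclude that Theorem 2
applies whenever $\rho$ is not constant.

Let $\rho$ now be constant, say $\rho=1$, and let the loop be regular.
In (\ref{bloch}) we have $g\ge1$, since $\vec n$ is not constant. The
polynomial $\vec I\cdot\vec I$ does not depend on $s$. This fixes
$\vec n\cdot\vec I_{k+1}$ in terms of the preceding coefficients, up to a
constant, while $\vec n\times\vec I_{k+1}=\vec I_k'$. By induction, all
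$\vec I_k$ are trigonometric polynomials. We define
\begin{equation}
p=\vec n'\cdot\vec n',\qquad
\tau=\frac{\vec n\cdot(\vec n'\times\vec n'')}{p},\qquad
L=\frac{p'}{2p},
\end{equation}
so that $\vec n''=-p\,\vec n+L\,\vec n'+\tau\,\vec n\times\vec n'$. With
$\vec I=A\,\vec n+B\,\vec n'+C\,\vec n\times\vec n'$, equation
(\ref{bloch}) gives
\begin{equation}
\begin{aligned}
(z-\tau)B&=C'+LC,\\
(z-\tau)C&=-A-B'-LB,\\
A^2+p(B^2+C^2)&=z^{2g}+\cdots ,
\end{aligned}
\label{abc}
\end{equation}
where the last polynomial has constant coefficients. We expand
$A=\sum_{k=0}^gA_kz^{g-k}$, $B=\sum_{k=0}^{g-1}B_kz^{g-1-k}$, and $C$ in
the same way as $B$. All coefficients are rational in $q$, and $A_0=1$,
$B_0=0$, $C_0=-1$.

Let $\ord f$ be the exponent of the leading power of a rational function
$f$ as $q\to\infty$, with $\ord 0=-\infty$. The derivative
$\partial_s=2\pi iq\,\partial_q$ does not raise it, and $\ord L\le0$. We
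put
\begin{equation}
\alpha=\max_{k\ge1}\Big\{\ord\tau,\ \frac{\ord p}{2},\
\frac{\ord A_k}{k},\ \frac{\ord B_k}{k},\ \frac{\ord C_k}{k}\Big\}.
\label{alpha}
\end{equation}
Suppose that $\alpha>0$. We set $z=q^\alpha\zeta$ and let $q\to+\infty$.
The quantities $q^{-\alpha}\tau$, $q^{-2\alpha}p$, $q^{-g\alpha}A$,
$q^{-(g-1)\alpha}B$ and $q^{-(g-1)\alpha}C$ have limits, which we mark by
a tilde. In (\ref{abc}) the derivatives and the terms with $L$ drop out.
What remains is
\begin{equation}
\tilde B=0,\qquad \tilde A=-(\zeta-\tilde\tau)\tilde C,\qquad
\tilde C^2\,[(\zeta-\tilde\tau)^2+\tilde p\,]=\zeta^{2g}.
\end{equation}
These polynomial identities force $\tilde\tau=\tilde p=0$,
$\tilde C=-\zeta^{g-1}$ and $\tilde A=\zeta^g$. Then no term in
(\ref{alpha}) attains the maximum, which is absurd.

Hence $\alpha\le0$. A real trigonometric polynomial which is bounded as
$q\to\infty$ is constant. This applies first to $p$, and then to $\tau$.
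The vector $\vec\omega=\tau\vec n+\vec n\times\vec n'$ now satisfies
$\vec\omega'=0$ and $\vec n'=\vec\omega\times\vec n$. We have proved the
following.

\begin{theorem}
Let the field $\vec y(s)\ne0$ have finitely many harmonics and a
non-constant direction. Case {\rm(A)} holds if and only if $\vec y$
rotates uniformly about a fixed axis. All other such loops belong to case
{\rm(B)}. If $|\vec y|$ is not constant, the conclusion of Theorem 2
holds as well.
\end{theorem}

As an illustration we take the explicit example discussed in~\cite{df},
\begin{equation}
\vec y=\big(B_0(b_1+\cos2\pi s),\ B_0\sin2\pi s,\ B_z\big),\qquad B_0\ne0,
\end{equation}
for parameters such that the loop avoids the crossing. The analysis given
there concerns $b_1=0$, which by Theorem 4 is the only regular case. For
$B_z=0$ and $0<|b_1|<1$ the loop encircles the crossing, $\gamma=\pi$, and
$H$ is real in a suitable fixed basis. Let $T$ be fixed. For every large
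$B$, the interval $B\le B_0\le\Lambda B$ then contains a number of field
strengths, at least proportional to $B$, at which the exact phase factor
of an $\epsilon$-ground state is $+1$ instead of $-1$.

\section{Discussion}

The triviality found in~\cite{df} near a level crossing is in general not
confined to any bounded region. It returns at arbitrarily large distances
unless the adiabatic series converges. The divergence of adiabatic
expansions has long been familiar~\cite{berry2}, and Theorem 1 identifies
it with a property of the exact phase at real periods. The smooth approach
to the monopole found in~\cite{df2,fu} is special to the rotating field.
By Theorem 4, an arbitrarily small sideways displacement or ellipticity of
the circle destroys it. This uniqueness is reminiscent of Ince's theorem
that no gap of the Mathieu equation closes~\cite{ince}.

Our results are consistent with the adiabatic theorem. A state prepared
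exactly in $v(0)$ obeys (\ref{adia}) for all large $|z|$, and its phase
has an asymptotic expansion which has recently been worked out in
detail~\cite{kiumi}. Such a state is in general not cyclic. The theorems
above concern the states which diagonalize (\ref{heff}) exactly; a scheme
for measuring their phases is proposed in~\cite{martin}. For these states
too, the exceptional windows are narrow. Every sequence $z_j$ has a
subsequence on which (\ref{nonres}) holds for all but finitely many
$\zeta\in[0,1]$. Hence, for the branch closest to the ground state, the
part of a unit interval on which the phase differs from $\gamma$ by more
than a fixed amount has a length tending to zero. Berry's value is always
the limit in this weaker sense, and it is a true limit only for regular
loops.

Two questions remain open. For a complex Hamiltonian we have shown that
trivial phases return for at least one sense of traversal, but we have not
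determined which. We have also used the finite number of levels in
(\ref{limit}), so that an extension to a continuous spectrum would need a
different argument.

\end{document}
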